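\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prp}{Proposition}[subsection]
\newtheorem{lm}[prp]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{df}[prp]{Definition}
\newtheorem{rem}[prp]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ga}{\gamma}
\newcommand{\Js}{J^{\mathrm{sm}}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Generalized periods from the quantum differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barannikov proved that all rational Gromov--Witten invariants of a
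Calabi--Yau complete intersection in projective space are determined by the
generalized periods of its mirror. We give a shorter proof, in every dimension
$n\ge3$ and with primitive classes included.

The original proof builds a Frobenius manifold on the mirror side and
identifies it by a reconstruction theorem. We construct the required solution
of the Maurer--Cartan equation directly. It is obtained from the classical
mirror family by integrating one evolution equation, which is taken from the
quantum cohomology. Its period is the big $J$-function.

As in the original proof, Givental's theorem on the small $J$-function is an
input.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof of Barannikov's mirror theorem for the rational
Gromov--Witten invariants of a Calabi--Yau complete intersection
$Y\subset\mathbb P^{n+r}$.

A relation between rational curves on $Y$ and periods of a mirror family $X_q$
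was predicted for the quintic in \cite{cogp}, extended to complete
intersections in \cite{bvs}, and proved by Givental \cite{g1}. It describes the
quantum product at the points of $H^2(Y)$. To reach the rest of $H^*(Y)$,
Barannikov \cite{ba1} used solutions $\ga$ of a Maurer--Cartan equation in
polyvector fields of all degrees on $X_q$, following \cite{bk}. From the periods
of $e^{\ga/\hbar}$ he obtained a tensor $A_{abc}$, and he proved in
\cite[\S6.5]{ba1} that
\begin{equation}\label{eq:main}
A_{abc}(\tau,q)=C_{abc}(\tau,q),
\end{equation}
where $C_{abc}$ is the third derivative of the Gromov--Witten potential of $Y$.

His proof first shows that $A$ defines a Frobenius manifold. This requires the
smoothness of the extended moduli space, a flat pencil of connections, an Euler
field and a flat identity. He then studies the change of base point, and matches
the two Frobenius manifolds by the reconstruction argument of Kontsevich and
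Manin \cite{km}. The closest later work, by Hertling and Manin \cite{hm} and by
Fernandez and Pearlstein \cite{fp}, puts the reconstruction step in a general
form. A categorical route to the Frobenius manifold of $Y$ is given in \cite{gs}.

We avoid these steps by constructing $\ga$ from the Gromov--Witten invariants.
Let $\tau^k$ be the coordinate along the $k$-th power of the hyperplane class,
and put $R=\sum_{k=2}^n\tau^k\p_k$. The big $J$-function of $Y$ satisfies a
linear equation with scalar coefficients,
\[
\hbar R\,\Psi=\sum_{j=1}^n B_j\,(\hbar\p_1)^j\,\Psi .
\]
We solve the same equation for a cochain $\Psi$ on the mirror. By linearity, a
cocycle remains a cocycle, and its period remains equal to $J$. The substitution
$\Psi=e^{\ga/\hbar}$ turns the equation into
\[
R\ga=\sum_{j=1}^n B_j\,(\hbar\p_1+\p_1\ga)^j\,1 ,
\]
which contains no negative power of $\hbar$. Hence $\ga$ is a Maurer--Cartan
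solution with period $J$, and \eqref{eq:main} follows. The initial value is the
classical family of volume forms, corrected by a polynomial of degree two in the
primitive variables.

Moving the small $J$-function by differential operators in the divisor variable
is a known method on the Gromov--Witten side. It is due to Coates and Givental
\cite{cg} and Iritani \cite{i1}; see also \cite{cfk,g2}, and \cite{hm} for the
related unfolding of connections. Our contribution is to apply it to cochains on
the mirror, and to supply the initial value in the primitive directions.

Besides standard Hodge theory and Gromov--Witten theory, we use the same two
inputs as \cite{ba1}. They are Givental's theorem \eqref{eq:giv}, and the smooth
mirror family with its Hodge numbers and classical periods
(\S\ref{ss:family}). No result of \cite{ba1} is assumed.

Section \ref{s:per} recalls the definition of $A_{abc}$ and proves the formal
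properties that we need. Section \ref{s:gw} derives the linear equation for $J$.
Section \ref{s:ms} constructs $\ga$ (Theorem \ref{th:J}) and deduces
\eqref{eq:main} (Theorem \ref{th:main}).

Cohomology has complex coefficients, and signs follow the Koszul rule. All series
in the variables $\tau^a$ are formal, $\p_a=\p/\p\tau^a$, and $\m$ is the ideal
generated by the $\tau^a$. An expression is \emph{regular} if it contains no
negative power of $\hbar$. It is $O(\hbar^{-k})$ if it contains only the powers
$\hbar^{-l}$ with $l\ge k$. We absorb the factor $2\pi i$ of \cite{ba1} into the
coordinate $t$ and the monodromy logarithm, so that $q=e^t$.

\section{Generalized periods}\label{s:per}

The definitions and statements of this section are those of
\cite[\S\S4--5]{ba1}, in a form close to \cite{ba2}. We include short proofs.

\subsection{Polyvector fields}

Let $X$ be a projective manifold of dimension $n$ with a nowhere vanishing
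holomorphic $n$-form $\Om$. The supercommutative algebra
\[
\g=\bigoplus\g^{i,j},\qquad \g^{i,j}=\Om^{0,j}(X,\Lambda^iT_X),
\]
acts on differential forms by contraction and exterior multiplication. The map
$u\mapsto u\vdash\Om$ identifies $\g^{i,j}$ with the forms of type $(n-i,j)$. It
transports $\db$ and $\p$ to operators $\db$ and $\Delta$ on $\g$.

We give $\g^{i,j}$ the \emph{degree} $j-i$ and the \emph{weight} $(i+j)/2$. Let
$G$ be multiplication by the weight, and put $Q=\db+\hbar\Delta$. The operator
$\hbar^G$ is multiplicative, and
\begin{equation}\label{eq:Qd}
(\hbar^GQu)\vdash\Om=\hbar^{1/2}\,d\,(\hbar^Gu\vdash\Om).
\end{equation}
The operator $\Delta$ has order two, and its failure to be a derivation is the
Schouten bracket. Hence, for even $\ga$ with coefficients in $\m$,
\begin{equation}\label{eq:mc}
\hbar\,Q(e^{\ga/\hbar})=\bigl(Q\ga+\tfrac12[\ga,\ga]\bigr)e^{\ga/\hbar}.
\end{equation}
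The vanishing of this expression is the Maurer--Cartan equation. When it holds,
$e^{-\ga/\hbar}\circ Q\circ e^{\ga/\hbar}$ is the differential
$Q_\ga=Q+[\ga,\cdot\,]$.

Put $\langle u\rangle=(u^{n,n}\vdash\Om)\wedge\Om$ and
$\tr u=\int_X\langle u\rangle$. For $x\in\g^{i,j}$ and $y\in\g^{n-i,n-j}$, a
computation in coordinates gives
\begin{equation}\label{eq:sign}
\langle xy\rangle=\varepsilon(i,j)\,(x\vdash\Om)\wedge(y\vdash\Om),\qquad
\varepsilon(i,j)=(-1)^{i+n(i+j+1)}.
\end{equation}

\subsection{The period of a cocycle}

For $k\in\frac12\mathbb Z$, let $F_k\subset H^*(X)$ be the sum of the spaces
$H^{n-i,j}(X)$ with $i+j\le2k$. Let $W^k$ be a decreasing filtration by graded
subspaces which is \emph{complementary} to $F$, meaning that
$H^*(X)=F_k\oplus W^{k+1/2}$ for all $k$.\footnote{In \cite{ba1} these spaces
are written $F^{\ge n-k}$ and $W_{\le n-k}$.} We call $W$ \emph{isotropic} if
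$\int_XW^k\wedge W^l=0$ whenever $k+l>n$.

Put $H=\Gr W$, and let $G$ act on $W^k/W^{k+1/2}$ by $k$. There are isomorphisms
$H\simeq\Gr F\simeq H(\g,\db)$. We write their composite as $x\mapsto\hat x$ and
put $\eta(x,y)=\tr(\hat x\hat y)$. Choose a basis $e_a$ of $H$ of pure degrees
and pure weights $|a|$. Give $\tau^a$ the degree opposite to that of $e_a$, and
put $\tau=\sum\tau^ae_a$. Finally, choose a splitting $\phi:H\to H^*(X)$ of $W$
that respects cohomological degree.

By \eqref{eq:Qd}, a $Q$-closed element $u\in\g((\hbar))$ has a \emph{period}
\[
\per u=\hbar^{-G}\phi^{-1}[\hbar^Gu\vdash\Om]\ \in\ H((\hbar)),
\]
which vanishes if $u$ is exact. Only integer powers of $\hbar$ occur, because the
weights in a given degree differ by integers.

We shall use the following standard fact, which is proved order by order.
\begin{itemize}
\item[$(*)$] A linear map between complexes of formal power series in $\hbar$
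and $\tau$ is a quasi-isomorphism if it is one modulo $(\hbar,\tau)$.
\end{itemize}

\begin{lm}\label{lm:lattice}
There are $Q$-closed elements $\xi_a\in\g[\hbar]$ such that $\xi_a|_{\hbar=0}$
represents $\hat e_a$, and $\per\xi_a-e_a$ is a linear combination of the
$\hbar^{|a|-|b|}e_b$ with $|b|>|a|$. The regular part of the period defines a
bijection $H(\g[[\hbar]],Q)\to H[[\hbar]]$.
\end{lm}

\begin{proof}
Lift $e_a$ to $F_{|a|}\cap W^{|a|}$. By Hodge theory the lift is represented by
a closed form $x_a\vdash\Om$, where all weights of $x_a$ are at most $|a|$. Then
$\xi_a=\hbar^{|a|-G}x_a$ has the stated properties. By $(*)$, the $\xi_a$ form a
basis of $H(\g[[\hbar]],Q)$ over $\C[[\hbar]]$. In this basis the map in question
is the identity plus an operator that raises the weight.
\end{proof}

\subsection{Normalized solutions and their invariants}

\begin{df}\label{df:norm}
A \emph{normalized solution} is an element $\ga\in\g[[\hbar]][[\tau]]$ of degree
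zero such that $\ga|_{\tau=0}=0$, $Q(e^{\ga/\hbar})=0$, and the period
$\Pi=\per e^{\ga/\hbar}$ satisfies
\[
\Pi(\tau)-\Pi(0)=\tau/\hbar+O(\hbar^{-2}).
\]
\end{df}

This condition does not depend on $\phi$. In the notation of \cite{ba1} one has
$\hbar^Ge^{\ga/\hbar}=\exp(l_\hbar\ga)$. Thus the condition is that of
\cite[Theorem 1]{ba1}, the $\tau^a$ are the coordinates $\tau^a_W$, and
$\phi(\Pi|_{\hbar=1})$ is the generalized period map $\Pi^W$.

The cocycle $\p_a\ga|_{\tau=0}$ has period $e_a+O(\hbar^{-1})$, so it is
cohomologous to $\xi_a$ by Lemma \ref{lm:lattice}. By $(*)$, the elements
$\p_a\ga$ form a basis of the $Q_\ga$-cohomology, both over $\C[[\hbar,\tau]]$
and after setting $\hbar=0$. In particular $\ga$ is versal. Barannikov's product,
metric and cubic tensor are defined by
\begin{gather*}
\p_a\ga\,\p_b\ga\equiv\sum_cA_{ab}^c(\tau)\,\p_c\ga
 \pmod{\hbar,\ \im Q_\ga},\\
g_{ab}=\tr\Bigl(\p_a\ga(\hbar)\,\p_b\ga(-\hbar)\,
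 e^{(\ga(\hbar)-\ga(-\hbar))/\hbar}\Bigr),\qquad
A_{abc}=\sum_{c'}A_{ab}^{c'}\,g_{c'c}.
\end{gather*}

\begin{prp}\label{pr:formal}
\begin{enumerate}
\item[(i)] All normalized solutions have the same period $\Pi$.
\item[(ii)] If $\hbar\,\p_a\p_b\Pi=\sum_cC_{ab}^c\,\p_c\Pi$ with $C_{ab}^c$
independent of $\hbar$, then $A_{ab}^c=C_{ab}^c$.
\item[(iii)] If $W$ is isotropic, then $g_{ab}=\eta(e_a,e_b)$.
\end{enumerate}
\end{prp}

\begin{proof}
(i) Suppose that two normalized solutions $\ga,\ga'$ agree modulo $\m^k$. Modulo
$\m^{k+1}$, the difference $\ga'-\ga$ equals
$\hbar(e^{\ga'/\hbar}-e^{\ga/\hbar})$. So it is closed and has period
$O(\hbar^{-1})$. By Lemma \ref{lm:lattice} it equals $Q\zeta$, with $\zeta$
regular and of order $k$. The gauge flow $\dot\ga=Q_\ga\zeta$ preserves the
Maurer--Cartan equation. It also preserves $\Pi$, because the velocity of
$e^{\ga/\hbar}$ is $\hbar^{-1}Q(\zeta e^{\ga/\hbar})$. At time one it makes $\ga$
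agree with $\ga'$ modulo $\m^{k+1}$. Now use induction on $k$.

(ii) The element
\[
w=e^{-\ga/\hbar}\,\hbar^2\p_a\p_b\,e^{\ga/\hbar}
 =\p_a\ga\,\p_b\ga+\hbar\,\p_a\p_b\ga
\]
is regular and $Q_\ga$-closed. Hence $w\equiv\sum w^c\p_c\ga$ modulo
$\im Q_\ga$, with $w^c$ regular and $w^c|_{\hbar=0}=A_{ab}^c$. Multiplying by
$e^{\ga/\hbar}$ and taking periods gives $\hbar\,\p_a\p_b\Pi=\sum w^c\p_c\Pi$.
The $\p_c\Pi$ are linearly independent, since $\hbar\p_c\Pi(0)=\per\xi_c$. So
$w^c=C_{ab}^c$.

(iii) Put $K(u,v)=\tr\bigl(u(\hbar)v(-\hbar)\bigr)$. Let $u=\hbar^{k-G}x$ and
$v=\hbar^{l-G}y$, with $x,y\in\g$ of pure degrees. The substitution
$\hbar\to-\hbar$ cancels the factor $(-1)^i$ in \eqref{eq:sign}, so
\[
K(u,v)=\pm\hbar^{k+l-n}\int_X(x\vdash\Om)\wedge(y\vdash\Om),
\]
with a sign depending only on $l$ and the degrees. Hence on cocycles $K$ is a
pairing of the periods, with
$K(e_a,e_b)=\pm\hbar^{|a|+|b|-n}\int\phi(e_a)\wedge\phi(e_b)$. By isotropy this
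contains no positive power of $\hbar$. Therefore
$g_{ab}=K(\hbar\p_a\Pi,\hbar\p_b\Pi)$ is a constant plus $O(\hbar^{-1})$. But
$g_{ab}$ is regular by its definition. So it is constant, and its value at
$\tau=\hbar=0$ is $\eta(e_a,e_b)$.
\end{proof}

\begin{rem}
Lemma \ref{lm:lattice} also gives the existence of a normalized solution for any
$X$ and $W$, by the usual induction (compare \cite{lls}). Start from
$\sum\tau^a\xi_a$, and suppose that the conditions hold modulo $\m^k$. Modulo
$\m^{k+1}$, the expression \eqref{eq:mc} is regular and has period zero, so it
equals $Q\zeta$ with $\zeta$ regular. Subtract $\zeta$ from $\ga$. Then subtract
a regular cocycle that removes the regular part of $\hbar\Pi$ in order $k$. We
shall not use this remark.
\end{rem}

\section{The $J$-function of a complete intersection}\label{s:gw}

In this section we isolate the dependence of $J$ on the primitive variables, and
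derive the equation that governs the remaining ones.

\subsection{The quantum differential equation}

Let $Y\subset\mathbb P^{n+r}$ be a smooth complete intersection of degrees
$l_1,\dots,l_r$, where $\sum l_i=n+r+1$ and $n\ge3$. Let $L$ be the hyperplane
class and $P\subset H^n(Y)$ the primitive cohomology. Then
$H^*(Y)=\C[L]\oplus P$, with $L^{n+1}=0$ and $LP=0$.

The weight $|x|$ of a class $x$ is half its cohomological degree. Take the basis
consisting of the $e_k=L^k$ and a basis $e_\alpha$ of $P$, with Poincar\'e dual
basis $e^a$. Write
\[
\tau=\tau^0+\tau^1L+\sigma+\theta,\qquad
\sigma=\sum_{k=2}^n\tau^kL^k,\qquad\theta=\sum_\alpha\tau^\alpha e_\alpha .
\]
With $q=e^t$ and $\tau'=\sigma+\theta$, the big $J$-function is
\[
J=e^{(\tau^0+(t+\tau^1)L)/\hbar}\Bigl(e^{\tau'/\hbar}
+\sum_{d\ge1,\ m\ge0,\ a}\frac{(qe^{\tau^1})^d}{m!}
\Bigl\langle\tau',\dots,\tau',\frac{e_a}{\hbar(\hbar-\psi)}\Bigr\rangle_{0,m+1,d}
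e^a\Bigr).
\]
It depends on $t$ and $\tau^1$ only through $t+\tau^1$. It is homogeneous of
weight zero if $\hbar$ has weight $1$ and $\tau^a$ has weight $1-|a|$. It
satisfies
\begin{equation}\label{eq:qde}
J=1+\frac{tL+\tau}{\hbar}+O(\hbar^{-2}),\qquad
\hbar\,\p_a\p_bJ=\sum_cC_{ab}^c\,\p_cJ ,
\end{equation}
where the $C_{ab}^c(\tau,q)$ are the structure constants of big quantum
cohomology \cite{g1}, \cite[Ch.~10]{ck}. In particular $C_{ab}^c$ is the
coefficient of $\hbar^{-2}e_c$ in $\p_a\p_bJ$. Lowering the index with the
Poincar\'e pairing gives $C_{abc}$.

Put $\Js(t)=J|_{\tau=0,\,\hbar=1}=e^{tL}(1+O(q))$, and
\[
I(z)=\sum_{k=0}^nI_k(z)L^k=\sum_{d\ge0}z^{d+L}\,
\frac{\prod_{i=1}^r\prod_{m=1}^{l_id}(l_iL+m)}{\prod_{m=1}^d(L+m)^{n+r+1}} .
\]
Givental's theorem \cite[Theorem 11.8]{g1} states that
\begin{equation}\label{eq:giv}
\Js(t)=I(z)/I_0(z)\qquad\text{for}\quad t=I_1(z)/I_0(z).
\end{equation}
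In particular $\Js$ converges for small $q$.

\subsection{Primitive classes}

The next statement combines the dimension count of \cite[\S6.5]{ba1} with a
well-known monodromy argument.

\begin{prp}\label{pr:prim}
The series $\bar J=J|_{\tau^0=0,\,\theta=0}$ takes values in $\C[L]$, and
\[
J=e^{\tau^0/\hbar}\Bigl(\bar J+\frac{\theta}{\hbar}
 +\frac{\theta^2}{2\hbar^2}\Bigr).
\]
\end{prp}

\begin{proof}
The terms with $d=0$ have this form, because $L\theta=0$ and $\theta^3=0$. It
remains to show that an invariant $\langle x_1,\dots,x_m,y\psi^j\rangle_d$ of
basis elements occurring in $J$, with $d>0$, vanishes if it has a primitive
insertion. The dimension constraint is
\[
\sum_i(|x_i|-1)+(|y|+j-1)=n-3,
\]
and every $|x_i|-1$ is positive. Two primitive insertions contribute at least
$n-2$ to the left side. So they can occur only in $\langle x_1,x_2,1\rangle_d$,
which is zero by the string equation.

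With exactly one primitive insertion, the invariant is a linear form on $P$. By
deformation invariance, it is preserved by the monodromy of the family of smooth
complete intersections. The space $P$ is self-dual and has no nonzero monodromy
invariants \cite[Ch.~2--3]{v}, so this form is zero.
\end{proof}

\subsection{The evolution equation}

Recall that $R=\sum_{k=2}^n\tau^k\p_k$.

\begin{prp}\label{pr:evol}
The Taylor coefficients of $J$ in $\tau$ converge in a common disc around $q=0$.
For each $q\ne0$ in this disc there are series
$B_1,\dots,B_n\in\C[\hbar][[\tau^1,\dots,\tau^n]]$, vanishing at $\sigma=0$, such
that $\Psi=J|_{\tau^0=0}$ satisfies
\begin{equation}\label{eq:lin}
\hbar R\,\Psi=\sum_{j=1}^nB_j\,(\hbar\p_1)^j\,\Psi .
\end{equation}
\end{prp}

\begin{proof}
The operators $\p_1,\dots,\p_n$ kill the two terms containing $\theta$ in
Proposition \ref{pr:prim}. So it suffices to treat $\bar J$. The coefficient
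$C_{1k}^i$ has weight $k+1-i$, and the variables in $\sigma$ have negative
weights. Hence, for $1\le k\le n$, equation \eqref{eq:qde} becomes
\begin{equation}\label{eq:tri}
\hbar\,\p_1\p_k\bar J=c_k\,\p_{k+1}\bar J+\sum_{i=k+2}^nC_{1k}^i\,\p_i\bar J ,
\end{equation}
with right side zero for $k=n$. Here $c_k=1+O(q)$ does not depend on $\sigma$,
and the $C_{1k}^i$ in the sum vanish at $\sigma=0$.

Say that a series converges \emph{to order $m$} if its terms of degree less than
$m$ in $\sigma$ converge in the disc. By \eqref{eq:giv}, $\bar J$ converges to
order $1$. Suppose that it converges to order $m$. Then $\p_1\bar J=\p_t\bar J$
converges to order $m$, and all $\p_i\bar J$ converge to order $m-1$. If
$\p_k\bar J$ converges to order $m$, then so do $c_k$ and $C_{1k}^i$, which are
coefficients of $\p_1\p_k\bar J$. By \eqref{eq:tri}, so does $\p_{k+1}\bar J$,
provided that $c_k$ has no zero. We arrange this by shrinking the disc, once for
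each $k$, in the step $m=1$. Thus all $\p_k\bar J$ converge to order $m$, and
$\bar J$ converges to order $m+1$. (More general convergence theorems are proved
in \cite{i2}.)

Now fix $q$. Iterating \eqref{eq:tri} gives, for $1\le j\le n$,
\[
(\hbar\p_1)^j\bar J=\sum_{k=1}^nM_{jk}\,\hbar\p_k\bar J,\qquad
M_{jk}\in\C[\hbar][[\tau^1,\dots,\tau^n]].
\]
At $\tau=0$ the matrix $M$ is triangular, with nonzero diagonal entries
$c_1\cdots c_{j-1}$. So it is invertible over the same ring, and we may take
$B_j=\sum_{k\ge2}\tau^k(M^{-1})_{kj}$.
\end{proof}

\section{Mirror symmetry in dimensions $n\ge3$}\label{s:ms}

We first identify $H^*(Y)$ with the space $H$ attached to the mirror. Then we
construct a normalized solution whose period is $J$.

\subsection{The mirror family}\label{ss:family}

The mirror of $Y$ is the family $X_z$ of Calabi--Yau compactifications of
\[
\Bigl\{(u_{im})_{1\le i\le r,\ 1\le m\le l_i}\ \Big|\
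\sum_mu_{im}=1\ \text{for all } i,\quad \prod_{i,m}u_{im}=z\Bigr\}
\]
proposed in \cite{bvs}. As in \cite[\S6]{ba1}, we take it to be a smooth
projective family over a small punctured disc. We use only the following two
properties (see \cite{bb,bvs}), on which the proof in \cite{ba1} also rests.
\begin{itemize}
\item[(M1)] $h^{i,j}(X_z)=h^{n-i,j}(Y)$. Thus $h^{i,j}(X_z)=0$ unless $i=j$ or
$i+j=n$, and $h^{i,n-i}(X_z)=1$ for $2i\ne n$.
\item[(M2)] There is a holomorphic family of volume forms $\omega_z$ whose
periods span the same space of functions as $I_0,\dots,I_n$.
\end{itemize}
We pass to the coordinate $t=I_1/I_0$ on the universal cover of the punctured
disc, write $X_t$ for the fibre, and put $\Om_t=\omega_z/I_0(z)$. The spaces
$H^*(X_t)$ are identified by parallel transport.

\subsection{The weight filtration}

Let $T$ be the monodromy, so that $[\Om_{t+2\pi i}]=T[\Om_t]$. Let $2\pi iN$ be
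the logarithm of its unipotent part. The weight filtration $W$ is characterized
by $NW^k\subset W^{k+1}$ and by the isomorphisms
$N^m:\Gr^{(n-m)/2}W\to\Gr^{(n+m)/2}W$. The following facts are essentially the
setting of \cite[\S6.3]{ba1}. We derive them from (M1) and (M2).

\begin{prp}\label{pr:W}
For small $q$, the filtration $W$ is isotropic and complementary to the Hodge
filtration of $X_t$. There is an isomorphism $f:H^*(Y)\to H=\Gr W$ that
preserves weights, carries the Poincar\'e pairing to $\eta$, and satisfies
$fL=Nf$.

Identify $H^*(Y)$ with $H$ by any such $f$. After multiplying $\omega_z$ by a
constant, there is a splitting $\phi$ of $W$ such that, whenever $q=e^t$ is
small,
\[
[\Om_t]=\phi(\Js(t))\qquad\text{and}\qquad\phi(P)\subset F_{n/2}(X_t).
\]
\end{prp}

\begin{proof}
By (M2) and \eqref{eq:giv} there is an injective linear map
$\phi_0:\C[L]\to H^n(X_t)$ with $[\Om_t]=\phi_0(\Js(t))$. Since
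$\Js(t+2\pi i)=e^{2\pi iL}\Js(t)$, we have $N\phi_0=\phi_0L$. So the image $V$ of
$\phi_0$ is a Jordan block of $N$ of size $n+1$.

By Schmid's theorem \cite[Theorem 6.16]{s}, each $H^m(X_t)$ has a limit mixed
Hodge structure. The graded pieces of its Hodge filtration have dimensions
$h^{p,m-p}$, and $N$ is a morphism of type $(-1,-1)$. Hence a Jordan block of
size $k$ contributes one to each of $k$ consecutive Hodge numbers of $H^m$. By
(M1), only the numbers $h^{p,p}$ remain once a block of size $n+1$ is removed.
So all other blocks have size one.

The operator $N$ is skew for the intersection form, so
$\ker N^n=(\im N^n)^\perp=\phi_0(L^n)^\perp$. Therefore
$\kappa=\int\phi_0(1)\wedge\phi_0(L^n)$ is nonzero, and
\[
\int\phi_0(L^k)\wedge\phi_0(L^l)=
\begin{cases}(-1)^k\kappa,&k+l=n,\\0,&k+l>n.\end{cases}
\]
Thus $H^*(X_t)=V\oplus U$, where $U=V^\perp$ and $NU=0$. The space $W^k$ is
spanned by the $\phi_0(L^l)$ with $l\ge k$, together with $U$ if $k\le n/2$. In
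particular $W$ is isotropic.

By Griffiths transversality, the class
$\p_t^l[\Om_t]=\phi_0\bigl(e^{tL}(L^l+O(q))\bigr)$ lies in $F_l$. For small $q$
these classes with $0\le l\le n$ form a basis of $V$. By (M1), those with
$l<n/2$ span $F_{(n-1)/2}$. Hence
$U\subset(F_{(n-1)/2})^\perp=F_{n/2}$. Counting dimensions, $F_k$ is spanned by
the $\p_t^l[\Om_t]$ with $l\le k$, together with $U$ if $k\ge n/2$. Since
$e^{tN}$ preserves $W$, the two filtrations are complementary for small $q$.

By \eqref{eq:sign}, $\eta(\phi_0L^k,\phi_0L^{n-k})=(-1)^n\kappa$ for all $k$.
Rescale $\omega_z$ so that this number is $\int_YL^n$. The form $\eta$ on $U$ is
nondegenerate and $(-1)^n$-symmetric, and $\dim U=\dim P$ by (M1). So there is an
isometry $P\to U$, and together with $\phi_0$ it gives $f$.

Conversely, any $f$ maps $P$ onto $\ker N\cap\Gr^{n/2}W=U$. It maps $1$ to a
multiple of the class of $\phi_0(1)$, and we absorb the multiple into
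$\omega_z$. Take $\phi=\phi_0$ on $\C[L]$ and $\phi=f$ on $P$.
\end{proof}

From now on we fix $f$, $\phi$, and a value of $t$ with $q=e^t$ small. We apply
Section \ref{s:per} to $X=X_t$ and $\Om=\Om_t$. We choose the basis $e_\alpha$ so
that each $\phi(e_\alpha)$ lies in a single group $H^{2p_\alpha}(X)$. The
resulting tensor is Barannikov's $A_{abc}(\tau,q)$.

\subsection{The initial value}

\begin{prp}\label{pr:init}
There is an element $\ga_0\in\g[\hbar][[\tau^1,\theta]]$ of degree zero,
vanishing at the origin, such that $Q(e^{\ga_0/\hbar})=0$ and
$\per e^{\ga_0/\hbar}=J|_{\tau^0=0,\,\sigma=0}$.
\end{prp}

\begin{proof}
Write $s=\tau^1$. Trivialize the family $X_{t+s}$ smoothly over an interval of
real $s$. Every object that depends smoothly on $s$ is replaced by its Taylor
series at $s=0$.

\emph{The volume form.} The form $\Om_{t+s}$ is decomposable and close to $\Om$.
Hence
\[
\Om_{t+s}=e^{\rho+h}\vdash\Om,\qquad\rho\in s\,\g^{1,1}[[s]],\quad
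h\in s\,\g^{0,0}[[s]].
\]
The operator $e^\rho$ is the automorphism $dz\mapsto dz+\rho\vdash dz$,
$d\bar z\mapsto d\bar z$ of the algebra of forms. It carries the Hodge filtration
on forms of $X$ to that of $X_{t+s}$, and it fixes forms of top degree.

\emph{The linear term in $\theta$.} Let $\chi_\alpha$ be the harmonic
representative of $\phi(e_\alpha)$ for a smooth family of K\"ahler metrics on the
$X_{t+s}$. It depends smoothly on $s$. Write
$\chi_\alpha=(e^{\rho+h}u_\alpha)\vdash\Om$. Since
$\phi(P)\subset F_{n/2}(X_{t+s})$, all weights of $u_\alpha$ are at most $n/2$.

\emph{The quadratic term.} Suppose that $p_\alpha+p_\beta=n$, and put
$\varepsilon_\alpha=\varepsilon(n-p_\alpha,p_\alpha)$. We claim that the class
$\phi(e_\alpha e_\beta)$ has a closed representative $\nu_{\alpha\beta}$,
depending on $s$, with
\begin{equation}\label{eq:nu}
\nu_{\alpha\beta}\wedge\Om_{t+s}=\varepsilon_\alpha\,\chi_\alpha\wedge\chi_\beta .
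\end{equation}
For any representative, the integral of the left side is
$\eta(e_\alpha e_\beta,1)$, by isotropy. The integral of the right side is
$\eta(e_\alpha,e_\beta)$. Both equal $\int_Ye_\alpha e_\beta$. Now integration
identifies $H^{n,n}(X)$ with $\C$, so a top-degree form with integral zero equals
$d\mu\wedge\Om$ for some $(0,n-1)$-form $\mu$. Adding exact forms $d\mu$ to
$\nu_{\alpha\beta}$ does not change the integral. Doing so order by order in $s$,
we obtain \eqref{eq:nu}.

If $p_\alpha+p_\beta\ne n$, then $e_\alpha e_\beta=0$, and we put
$\nu_{\alpha\beta}=0$. Write
$\nu_{\alpha\beta}=(e^{\rho+h}v_{\alpha\beta})\vdash\Om$. The left side of
\eqref{eq:nu} is $e^{2h}\langle v_{\alpha\beta}\rangle$. The right side is
$e^{2h}\langle u_\alpha u_\beta\rangle$ by \eqref{eq:sign}, because only the
components of weight $n/2$ contribute. So if
\[
u=\sum\tau^\alpha u_\alpha,\qquad
v=\tfrac12\sum\tau^\beta\tau^\alpha v_{\alpha\beta},
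\]
then $v-u^2/2$ has no component of weight $n$.

\emph{The solution.} Put $\lambda=\hbar^{n/2-1}$ and
\[
\ga_0=\hbar^{1-G}\bigl(\rho+h+\log(1+\lambda u+\lambda^2v)\bigr).
\]
Then
\[
\hbar^Ge^{\ga_0/\hbar}\vdash\Om=\Om_{t+s}+\lambda\sum\tau^\alpha\chi_\alpha
+\tfrac12\lambda^2\sum\tau^\beta\tau^\alpha\nu_{\alpha\beta}.
\]
This form is closed, and its class is
$\phi\bigl(\Js(t+s)+\lambda\theta+\frac12\lambda^2\theta^2\bigr)$. By homogeneity
and Proposition \ref{pr:prim}, the period is the required one.

It remains to see that $\ga_0$ is regular. Its part of order zero in $\theta$ is
$\rho+\hbar h$. In order $k\ge1$, a component of weight $w$ is multiplied by
$\hbar$ to the power $1+k(n/2-1)-w$. This power is an integer, since
$2w\equiv kn\pmod2$. For $k=1$ it is nonnegative because $w\le n/2$. For $k=2$ it
is nonnegative because $w\le n-1$. For $k\ge3$ we have $w\le n$, so it is at
least $n/2-2>-1$.
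\end{proof}

\subsection{Comparison of the generating functions}

\begin{thm}\label{th:J}
A normalized solution on $X_t$ exists, and every normalized solution has period
$\Pi=J$.
\end{thm}

\begin{proof}
Consider the equation
\begin{equation}\label{eq:hj}
R\ga=\sum_{j=1}^nB_j\,(\hbar\p_1+\p_1\ga)^j\,1,\qquad\ga|_{\sigma=0}=\ga_0 .
\end{equation}
The operator $R$ multiplies terms of degree $m$ in $\sigma$ by $m$. The $B_j$
vanish at $\sigma=0$, so the terms of degree $m$ on the right involve only the
terms of $\ga$ of lower degree. Hence \eqref{eq:hj} has a unique solution $\ga$.
It has degree zero, and it is regular because $\ga_0$ and the $B_j$ are.

Since $e^{-\ga/\hbar}\circ\hbar\p_1\circ e^{\ga/\hbar}=\hbar\p_1+\p_1\ga$, the
cochain $\Psi=e^{\ga/\hbar}$ satisfies the linear equation \eqref{eq:lin}. By the
same recursion, a solution of \eqref{eq:lin} is determined by its value at
$\sigma=0$. The equation has scalar coefficients, so it commutes with $Q$ and
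with $\per$.

Thus $Q\Psi$ solves \eqref{eq:lin} with initial value zero, and so $Q\Psi=0$.
Next, $\per\Psi$ solves \eqref{eq:lin} with the same initial value as
$J|_{\tau^0=0}$, by Proposition \ref{pr:init}. So these two series are equal.

Replacing $\ga$ by $\ga+\tau^0$ gives a Maurer--Cartan solution with period $J$.
It is normalized by the first formula of \eqref{eq:qde}. Every other normalized
solution has the same period, by Proposition \ref{pr:formal}(i).
\end{proof}

\begin{thm}[Barannikov]\label{th:main}
Let $Y\subset\mathbb P^{n+r}$ be a smooth Calabi--Yau complete intersection of
dimension $n\ge3$. Identify $H^*(Y)$ with $\Gr W$ of its mirror by any $f$ as in
Proposition \ref{pr:W}. Then, for all $a,b,c$ and all sufficiently small $q\ne0$,
\[
A_{abc}(\tau,q)=C_{abc}(\tau,q)
\]
as formal power series in all the variables $\tau$. In particular, the Taylor
coefficients of $A_{abc}$ are convergent power series in $q$, and the equality
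holds in $\C[[\tau,q]]$.
\end{thm}

\begin{proof}
By Theorem \ref{th:J} and \eqref{eq:qde}, the period satisfies
$\hbar\,\p_a\p_b\Pi=\sum_cC_{ab}^c\,\p_c\Pi$. So $A_{ab}^c=C_{ab}^c$ by
Proposition \ref{pr:formal}(ii). By Proposition \ref{pr:formal}(iii) and the
choice of $f$, the metric $g$ is the Poincar\'e pairing of $Y$. Lowering the
index gives the result.
\end{proof}

Setting $\hbar=1$ in \eqref{eq:qde} gives the expression of the invariants
through periods.

\begin{cor}
The generalized period map is $\Pi^W=\phi(J|_{\hbar=1})$. If $\Pi^i$ are its
components in a locally constant frame, then
\[
C_{ab}^c(\tau,q)=\sum_i\p_a\p_b\Pi^i\,\bigl((\p\Pi)^{-1}\bigr)_i^c .
\]
\end{cor}

\end{document}
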